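\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{microtype}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\title{\bf Series pairs in minimally rigid tensegrity frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A tensegrity framework is a geometric graph in $\R^d$ whose edges, called members, are bars, cables, or struts. Clay, Jord\'an, and T\'oth found the maximum number of members of a minimally infinitesimally rigid tensegrity framework on a vertex set $V$. For generic frameworks with no bars and no parallel members they proved the stronger bound $(d+1)|V|-\binom{d+2}{2}$ when $d\leq 3$, and thereby settled a conjecture of Whiteley.

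We give short proofs of both theorems. They rest on one observation: the support of every non-zero dependence of such a framework contains two members in series. We obtain the generic bound for every $d$, as conjectured by Clay, Jord\'an, and T\'oth, even if bars are present. Both bounds extend to subsets of the vertex set.
\end{abstract}

\section{Introduction}

A {\it tensegrity graph} $T=(V,B\cup C\cup S)$ is a loopless graph whose edges, or {\it members}, are partitioned into a set $B$ of {\it bars}, a set $C$ of {\it cables}, and a set $S$ of {\it struts}. We write $E=B\cup C\cup S$. Parallel members are permitted, except when $T$ is said to be simple. Together with a map $p:V\to\R^d$ that sends adjacent vertices to different points, $T$ forms a {\it tensegrity framework} $(T,p)$, also called a {\it realization} of $T$. When the points move, bars keep their length, cables may only get shorter, and struts may only get longer. The framework is infinitesimally rigid if these constraints leave, to first order, only the motions of the whole space (see Section~\ref{sec:2}). It is {\it minimally infinitesimally rigid} if, in addition, the deletion of any member destroys this property. We assume throughout that $d\geq 1$ and $|V|\geq d+2$.

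If all members of a minimally infinitesimally rigid framework are bars, then their number is $d|V|-\binom{d+1}{2}$. With cables and struts more members may be needed. The two main theorems of Clay, Jord\'an, and T\'oth~\cite{CJT} say how many. The first one, \cite[Theorem 4.1]{CJT}, is the tight bound
\begin{equation}
\label{general}
2|B|+|C\cup S|\leq 2\left(d|V|-\binom{d+1}{2}\right).
\end{equation}
It is deduced from a refinement of a theorem of Steinitz~\cite{Steinitz} on convex hulls. The second one, \cite[Theorem 7.2]{CJT}, states that if $T$ is simple, $B=\emptyset$, the framework is generic, and $d\leq 3$, then
\begin{equation}
\label{generic}
|E|\leq (d+1)|V|-\binom{d+2}{2}.
\end{equation}
This settled a conjecture of Whiteley~\cite{Whiteley}. The proof develops circuit decompositions of matroids, uses minimal semi-stresses to find a decomposition compatible with the signs of the members, and ends with an induction based on the edge-connectivity of rigidity circuits. For $d\geq 4$ the method gives a bound of about $\frac32 d|V|$, and (\ref{generic}) is left as \cite[Conjecture 7.3]{CJT}.

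In this paper we derive both theorems from a single elementary lemma (Lemma~\ref{pair}), which finds a series pair in the support of every non-zero dependence. A dimension count then gives (\ref{general}) and its extremal cases with no bars (Theorems~\ref{thm:general} and~\ref{thm:extremal}). A projection from a vertex gives (\ref{generic}), for all $d$ and with bars allowed (Theorem~\ref{thm:generic}). The same arguments bound the number of members induced by a subset of $V$, which answers question (ii) in \cite[Section 9]{CJT}. We need neither the theorem of Steinitz nor any decomposition or induction. Apart from linear algebra, we rely only on the standard bound on the rank of the rigidity matrix and on the stress criterion of Roth and Whiteley~\cite{RW}, both of which are also used in~\cite{CJT}.

Our two tools have predecessors. Lemma~\ref{pair} is a version, with bars, of a fact about positive bases that goes back to Shephard~\cite{Shephard}: every vertex of the convex hull of the diagram of a positive basis is a multiple point. The projection step (Lemma~\ref{project}) is a known consequence of Whiteley's coning theorem~\cite{Wcone}, see \cite[Lemma 3]{KK} and \cite[Lemma 3.5]{GJJ}. Its application to series pairs is due to Kir\'aly \cite[Lemma 16]{K}, see also \cite[Lemma 2.4]{GJJ}. We prove both lemmas directly.

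The idea of obtaining the count in (\ref{generic}) from independence in dimension $d+1$ is not new either. It has been applied to minimally vertex-redundantly rigid graphs~\cite{KK}, to minimally redundantly rigid graphs~\cite{Jext}, and to minimally globally rigid and minimally $\cR_d$-connected graphs~\cite{GJJ}; see also~\cite{Jcrit}. The closest case is that of minimally redundantly rigid graphs, in which every edge belongs to a series pair. Minimal tensegrity frameworks need not have this property. Our contribution is to notice that one series pair in each circuit is enough, and that the geometry of the stresses provides it.

Section~\ref{sec:2} recalls the notions we need from rigidity theory, and Section~\ref{sec:3} contains the two lemmas. We prove (\ref{general}) in Section~\ref{sec:4} and (\ref{generic}) in Section~\ref{sec:5}, and close with a few remarks in Section~\ref{sec:6}.

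\section{Stresses and the rigidity matroid}
\label{sec:2}

Let $(T,p)$ be a tensegrity framework in $\R^d$. A map $\mu:V\to\R^d$ is an {\it infinitesimal motion} if $(p(u)-p(v))\cdot(\mu(u)-\mu(v))$ is zero for each bar $uv$, non-positive for each cable $uv$, and non-negative for each strut $uv$. It is {\it trivial} if $\mu(v)=Mp(v)+b$ for all $v\in V$, with a skew-symmetric matrix $M$ and a vector $b$. The framework is {\it infinitesimally rigid} if it has only trivial infinitesimal motions. We denote the underlying graph of $T$ by $\overline T$. The {\it bar-and-joint framework} $(\overline T,p)$ is obtained by turning all members into bars.

The {\it rigidity matrix} $R(T,p)$ has a row for each member and $d$ columns for each vertex. The row of $uv$ has $p(u)-p(v)$ under $u$, $p(v)-p(u)$ under $v$, and zeros elsewhere. The rows indexed by $F\subseteq E$ form the matrix $R_F(T,p)$. Let $E(X)$ be the set of members with both ends in $X\subseteq V$. The following bound, valid in every dimension, is standard (see, e.g.,~\cite{SW}):
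\begin{equation}
\label{maxwell}
\rank R_{E(X)}(T,p)\leq d|X|-\binom{d+1}{2}\qquad\hbox{whenever } |X|\geq d.
\end{equation}
For $X=V$ equality holds exactly when $(\overline T,p)$ is infinitesimally rigid.

A {\it dependence} of $(T,p)$ is a linear dependence $\omega:E\to\R$ of the rows of $R(T,p)$. Thus the dependences form the vector space defined by
\begin{equation}
\label{equilibrium}
\sum_{uw\in E}\omega(uw)\,(p(w)-p(u))=0\qquad\hbox{for each } u\in V,
\end{equation}
where the sum runs over the members incident with $u$. The {\it support} $\supp\omega$ consists of the members on which $\omega$ is non-zero. A {\it proper stress} is a dependence which is negative on all cables and positive on all struts.

\begin{theorem} \cite[Theorem 5.2]{RW}
\label{RW}
A tensegrity framework $(T,p)$ is infinitesimally rigid if and only if it has a proper stress and $(\overline T,p)$ is infinitesimally rigid.
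\end{theorem}

This is an instance of linear programming duality: a proper stress exists if and only if every infinitesimal motion satisfies all constraints with equality. In particular, parallel members make no difference.

\subsection{Generic frameworks}

As in~\cite{CJT}, we call $(T,p)$ {\it generic} if, for each $F\subseteq E$, no realization of $T$ in $\R^d$ gives the rows of $F$ a larger rank than $p$ does. This holds, for example, if the coordinates of $p$ are algebraically independent over $\mathbb Q$. All generic realizations of a graph $G$ in $\R^d$ define the same row matroid on the edge set, the {\it rigidity matroid} $\cR_d(G)$. Its {\it circuits} are the minimal dependent sets. By linear algebra, in any generic realization each circuit is the support of a dependence, and the support of each dependence is a union of circuits. We say that $G$ is {\it $\cR_d$-independent} if $\cR_d(G)$ has no circuits.

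\section{Series pairs and projections}
\label{sec:3}

Two distinct members form a {\it series pair} of $(T,p)$ if every dependence of $(T,p)$ that vanishes on one of them vanishes on the other as well. Our key lemma needs no genericity.

\begin{lemma}
\label{pair}
Let $\omega$ be a non-zero dependence of a minimally infinitesimally rigid tensegrity framework $(T,p)$. Then $\supp\omega\cap(C\cup S)$ contains a series pair of $(T,p)$.
\end{lemma}

\begin{proof}
If $e\in\supp\omega$, then the row of $e$ is spanned by the other rows, so $(\overline{T-e},p)$ is infinitesimally rigid. By minimality and Theorem~\ref{RW},
\begin{equation}
\label{nostress}
(T-e,p)\hbox{ has no proper stress if } e\in\supp\omega.
\end{equation}
Put $A=\supp\omega\cap(C\cup S)$. If $A$ were empty, we could subtract a multiple of $\omega$ from a proper stress to make it vanish on a bar in $\supp\omega$, contrary to (\ref{nostress}). So $A\neq\emptyset$.

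Let $\sigma$ be any proper stress. Choose $e\in A$ for which $t=\sigma(e)/\omega(e)$ has the smallest absolute value. Then the dependence $\sigma-t\omega$ vanishes on $e$, and on each cable and strut it is zero or has the sign of $\sigma$. By (\ref{nostress}) it must vanish on another member $f\in C\cup S$, and $\sigma(f)\neq 0$ gives $f\in A$. Hence every proper stress $\sigma$ satisfies one of the finitely many linear equations
$$
\frac{\sigma(e)}{\omega(e)}=\frac{\sigma(f)}{\omega(f)}\qquad (e,f\in A,\ e\neq f).
$$
The proper stresses form a non-empty open subset of the space of dependences, and such a set cannot be covered by finitely many proper subspaces. So one of these equations holds for all dependences $\sigma$. The corresponding members $e,f$ form a series pair.
\end{proof}

The second lemma is used only for generic frameworks. Its proof is the central projection that underlies the coning theorem~\cite{Wcone}.

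\begin{lemma}
\label{project}
Let $G=(V,E)$ be a graph, $K$ a circuit of $\cR_{d+1}(G)$, $e\in K$, and $v$ a vertex not incident with $e$. Then $\cR_d(G)$ has a circuit $K'\subseteq K$ which contains $e$ and has no edge incident with $v$.
\end{lemma}

\begin{proof}
Choose $p:V\to\R^d$, $c\in\R^{d+1}$, and scalars $h(u)$, $u\in V-v$, so that all the real numbers involved are algebraically independent. Put $h(v)=0$ and define $q:V\to\R^{d+1}$ by
$$
q(u)=c+h(u)\,(p(u),1).
$$
Since $c=q(v)$, we can recover $c$, and $h(u)$ and $p(u)$ for all $u\neq v$, as rational functions of the $(d+1)|V|$ coordinates of $q$. We recover $(d+1)|V|$ algebraically independent numbers in this way, so the coordinates of $q$ are algebraically independent, too. Thus $(G,q)$ has a dependence $\omega$ with support $K$.

Fix $u\in V$. The linear map $\R^d\times\R\to\R^d$ given by $(x,z)\mapsto h(u)(x-z\,p(u))$ sends $q(w)-q(u)$ to $h(u)h(w)(p(w)-p(u))$. So it turns equation (\ref{equilibrium}) for $(G,q)$ at $u$ into
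$$
\sum_{uw\in E}h(u)h(w)\,\omega(uw)\,(p(w)-p(u))=0.
$$
Therefore $uw\mapsto h(u)h(w)\omega(uw)$ is a dependence of the generic framework $(G,p)$. Its support is the set of edges of $K$ not incident with $v$. This set contains $e$ and is a union of circuits of $\cR_d(G)$.
\end{proof}

\section{The general upper bound}
\label{sec:4}

The case $X=V$ of the next theorem is (\ref{general}).

\begin{theorem}
\label{thm:general}
Let $(T,p)$ be a minimally infinitesimally rigid tensegrity framework in $\R^d$, let $X\subseteq V$ with $|X|\geq d$, and let $F=E(X)$. Then
$$
2|F\cap B|+|F\cap(C\cup S)|\leq 2\left(d|X|-\binom{d+1}{2}\right).
$$
\end{theorem}

\begin{proof}
Take a maximal collection $\{e_1,f_1\},\dots,\{e_k,f_k\}$ of disjoint series pairs of $(T,p)$ within $F\cap(C\cup S)$. Let $W$ be the space of dependences whose support lies in $F$. If $\omega\in W$ vanishes on every $e_i$, then it vanishes on every $f_i$, and hence $\omega=0$ by Lemma~\ref{pair} and the maximality of the collection. So the linear map $\omega\mapsto(\omega(e_1),\dots,\omega(e_k))$ is injective on $W$, and
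\begin{equation}
\label{count}
|F|-\rank R_F(T,p)=\dim W\leq k\leq \tfrac12|F\cap(C\cup S)|.
\end{equation}
Now multiply by two and apply (\ref{maxwell}).
\end{proof}

\subsection{Extremal frameworks with no bars}

The same count gives the description of the extremal frameworks found in \cite[Theorem 4.2]{CJT}. In particular, (\ref{general}) is tight.

\begin{theorem}
\label{thm:extremal}
Let $N=d|V|-\binom{d+1}{2}$. The minimally infinitesimally rigid tensegrity frameworks in $\R^d$ with no bars and $2N$ members are precisely those that arise from a minimally infinitesimally rigid bar-and-joint framework when each bar is replaced by a cable and a strut.
\end{theorem}

\begin{proof}
Let $(T,p)$ be minimally infinitesimally rigid with $B=\emptyset$ and $|E|=2N$. For $F=E$, (\ref{maxwell}) and (\ref{count}) give $\rank R(T,p)=\dim W=k=N$. So the pairs $\{e_i,f_i\}$ partition $E$, and the injective map above is a bijection onto $\R^N$. The preimages of the unit vectors form a basis of $W$, and the $i$th of them has support $\{e_i,f_i\}$. Thus the non-zero rows of $e_i$ and $f_i$ are proportional. Hence $e_i$ and $f_i$ have the same ends, and their rows are equal. It follows that $\omega(e_i)=-\omega(f_i)$ for each $\omega$ in the basis, and so for each $\omega\in W$. Taking a proper stress for $\omega$ shows that each pair consists of a cable and a strut. Finally, the rows of $e_1,\dots,e_N$ have rank $N$, so as bars they form a minimally infinitesimally rigid framework.

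Conversely, a minimally infinitesimally rigid bar-and-joint framework has $N$ bars, with independent rows. Replacing each bar by a cable and a strut does not change the infinitesimal motions, and every dependence of the new framework takes opposite values on the two members of each pair. If a member is deleted, all dependences vanish on its partner, so no proper stress remains.
\end{proof}

\section{The upper bound for generic frameworks}
\label{sec:5}

We now prove (\ref{generic}). For $B=\emptyset$ the following theorem contains \cite[Theorem 7.2]{CJT}, which is the case $d\leq 3$, and \cite[Conjecture 7.3]{CJT}.

\begin{theorem}
\label{thm:generic}
Let $(T,p)$ be a generic minimally infinitesimally rigid tensegrity framework in $\R^d$, where $T$ is simple. Then $\overline T$ is $\cR_{d+1}$-independent. Consequently,
$$
|E(X)|\leq (d+1)|X|-\binom{d+2}{2}
$$
for every $X\subseteq V$ with $|X|\geq d+1$, and in particular for $X=V$.
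\end{theorem}

\begin{proof}
Since $(T,p)$ is generic, each circuit of $\cR_d(\overline T)$ is the support of a dependence of $(T,p)$. Suppose that $\cR_{d+1}(\overline T)$ has a circuit $K$. By Lemma~\ref{project}, applied to any edge of $K$ and any vertex off that edge, $K$ contains a circuit of $\cR_d(\overline T)$. So by Lemma~\ref{pair} it contains a series pair $\{e,f\}$ of $(T,p)$. As $T$ is simple, $f$ has an end $v$ which is not an end of $e$. Now Lemma~\ref{project} gives a circuit of $\cR_d(\overline T)$ that contains $e$ and not $f$, which is impossible for a series pair.

Thus $\overline T$ is $\cR_{d+1}$-independent. The inequality is (\ref{maxwell}) for a generic realization in $\R^{d+1}$.
\end{proof}

\subsection{Tight examples}

Tightness was shown in~\cite{CJT} for $d\leq 3$. We check it for all $d\geq 1$ and $|V|\geq d+2$, using graphs that appear in \cite[Section 7.1]{CJT}.

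Choose $p$ with algebraically independent coordinates so that $p(v_0),\dots,p(v_d)$ span a simplex with all other points in its interior. Join $v_0,\dots,v_d$ pairwise by cables, and join every other vertex $w$ to each $v_i$ by a strut. The resulting graph $T$ has $(d+1)|V|-\binom{d+2}{2}$ members. The framework $(\overline T,p)$ is infinitesimally rigid, since the simplex is, and the directions of the members at each $w$ span $\R^d$. So the space of dependences has dimension $|V|-d-1$.

For each inner vertex $w$ write $p(w)=\sum_i\alpha_ip(v_i)$, where $\alpha_i>0$ and $\sum_i\alpha_i=1$. Let $\omega_w(wv_i)=\alpha_i$ and $\omega_w(v_iv_j)=-\alpha_i\alpha_j$, and let $\omega_w$ be zero elsewhere. These $|V|-d-1$ functions satisfy (\ref{equilibrium}) and are linearly independent, so they form a basis of the dependences. Their sum is a proper stress, and hence $(T,p)$ is infinitesimally rigid.

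A dependence $\sum_w t_w\omega_w$ which is non-negative on the struts has all $t_w\geq 0$. If it vanishes on a cable, then it is zero. If it vanishes on a strut at $w$, then it vanishes on all $d+1$ struts at $w$. So $(T-e,p)$ has no proper stress for any member $e$, and $(T,p)$ is minimally infinitesimally rigid.

\section{Concluding remarks}
\label{sec:6}

We have reproved the two main theorems of~\cite{CJT} and removed the restrictions $d\leq 3$ and $B=\emptyset$ from the second one. We have not considered the auxiliary bound for flexible frameworks that carries the induction in \cite[Theorem 7.1]{CJT}, or the gap result \cite[Theorem 4.4]{CJT}. The conjecture on minimally $\cR_d$-connected graphs discussed in \cite[Section 8]{CJT} has since been proved for all $d$ in~\cite{GJJ}. We end with two questions.

\medskip
\noindent
(i) The proof of Theorem~\ref{thm:generic} uses genericity only to transfer circuits from the projected framework to $(T,p)$. Some such assumption is needed: \cite[Section 9]{CJT} gives non-generic minimally infinitesimally rigid frameworks in the plane, simple and with no bars, that have $4|V|-12$ members. Whiteley~\cite{Whiteley} conjectured that this is the maximum. Can Lemma~\ref{pair}, which holds for every realization, be used to prove this?

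\medskip
\noindent
(ii) Which generic minimally infinitesimally rigid frameworks attain equality in (\ref{generic})? By Theorem~\ref{thm:generic}, their underlying graphs are minimally rigid in $\R^{d+1}$.

\begin{thebibliography}{99}

\bibitem{CJT} {\scshape A.D.W. Clay, T. Jord\'an, and S.H. T\'oth},
Minimally rigid tensegrity frameworks, arXiv:2410.07452, 2024.

\bibitem{GJJ} {\scshape D. Garamv\"olgyi, B. Jackson, and T. Jord\'an},
Sparsity, stress-independence and globally linked pairs in graph rigidity theory,
{\it Int. Math. Res. Not.} (2026), no.~18, rnag201; arXiv:2509.03150.

\bibitem{Jext} {\scshape T. Jord\'an},
Extremal problems and results in combinatorial rigidity,
Proc. 10th Japanese-Hungarian Symposium on Discrete Mathematics and Its Applications, Budapest, 2017.

\bibitem{Jcrit} {\scshape T. Jord\'an},
Connectivity-critical edges in rigidity matroids, arXiv:2612.18588, 2026.

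\bibitem{KK} {\scshape V.E. Kaszanitzky and Cs. Kir\'aly},
On minimally highly vertex-redundantly rigid graphs,
{\it Graphs Combin.} 32 (2016), 225--240.

\bibitem{K} {\scshape Cs. Kir\'aly},
On the size of highly redundantly rigid graphs,
Proc. 12th Japanese-Hungarian Symposium on Discrete Mathematics and Its Applications, Budapest, 2023, 263--272.

\bibitem{RW} {\scshape B. Roth and W. Whiteley},
Tensegrity frameworks, {\it Trans. Amer. Math. Soc.} 265 (1981), 419--446.

\bibitem{SW} {\scshape B. Schulze and W. Whiteley},
Rigidity and scene analysis, in: {\it Handbook of Discrete and Computational Geometry}, 3rd ed., CRC Press, 2018.

\bibitem{Shephard} {\scshape G.C. Shephard},
Diagrams for positive bases, {\it J. London Math. Soc.} (2) 4 (1971), 165--175.

\bibitem{Steinitz} {\scshape E. Steinitz},
Bedingt konvergente Reihen und konvexe Systeme, {\it J. Reine Angew. Math.} 143 (1913), 128--175; 144 (1914), 1--40; 146 (1916), 1--52.

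\bibitem{Wcone} {\scshape W. Whiteley},
Cones, infinity and 1-story buildings, {\it Structural Topology} 8 (1983), 53--70.

\bibitem{Whiteley} {\scshape W. Whiteley},
Tensegrity, draft chapter, 1987 (as cited in~\cite{CJT}).

\end{thebibliography}

\end{document}
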